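\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\av}{\operatorname{av}}
\newcommand{\bu}{\bullet}

\title{\bf Bijective enumerations of\\ $\mathbf\Gamma$-free fillings of arbitrary shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'enyi and Nagy gave a bijection between $\Gamma$-free $0$-$1$ matrices and Callan sequences, and later showed that every Ferrers shape has equally many $\Gamma$-free and lonesum fillings.
We construct a bijection with the same statistics and one further property: for every set of cells at once, it induces an injection from the $\Gamma$-free fillings to the lonesum fillings.
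We then determine exactly which shapes have equally many fillings of the two kinds. We do so for both usual definitions of each kind, and give a bijection in every case of equality. When both kinds are defined by excluded $2\times2$ submatrices, the answer is a list of fifteen forbidden $3\times3$ subshapes.
The new bijection also extends the correspondence between complete non-ambiguous forests and pairs of permutations with no common rise to any number of common rises.
\end{abstract}

\section{Introduction}\label{sec1}

We use the indexing of B\'enyi and Nagy \cite{BN1}.

\begin{convention}\label{conv}
Row $1$ of a matrix is its bottom row, and column $1$ is its rightmost column. Positions are compared lexicographically: $(i,j)<(i',j')$ if $i<i'$, or if $i=i'$ and $j<j'$.
\end{convention}

A \emph{$\Gamma$} is a set of three positions $(i',j'),(i',j),(i,j')$ with $i<i'$ and $j<j'$. The fourth corner $(i,j)$ is its \emph{base}. A $0$-$1$ matrix is \emph{$\Gamma$-free} if no $\Gamma$ is filled with $1$'s. Equivalently, a $1$ that is not the rightmost $1$ of its row has only $0$'s below it. The matrix $M$ below is an example; we return to $L$ in Section~\ref{sec2}.
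\begin{equation}\label{example}
M=\begin{pmatrix}
1&0&1&0&0\\0&0&0&1&0\\0&1&1&1&0\\0&0&0&0&1\\0&0&0&1&0
\end{pmatrix},\qquad
L=\begin{pmatrix}
1&1&1&1&0\\0&0&0&1&0\\0&1&0&1&0\\1&1&1&1&1\\1&1&1&1&0
\end{pmatrix}.
\end{equation}
The highest $1$ of a column is called a \emph{top-$1$}.

An \emph{$(n,k)$-Callan sequence} is a list $\sigma=(R_1,C_1),\dots,(R_m,C_m)$, $m\ge0$, in which the $R_t$ are disjoint nonempty subsets of $[n]=\{1,\dots,n\}$ and the $C_t$ are disjoint nonempty subsets of $[k]$. Let $L(\sigma)$ be the $n\times k$ $0$-$1$ matrix with a $1$ at $(i,j)$ exactly when $j\in C_s$ and $i\in R_t$ for some $s\le t$. This identifies Callan sequences with \emph{lonesum} matrices, the $0$-$1$ matrices determined by their row and column sums. Their number is the poly-Bernoulli number $B_n^{(-k)}$ \cite{Brewbaker}.

B\'enyi and Hajnal \cite{BH} proved that $B_n^{(-k)}$ also counts $\Gamma$-free $n\times k$ matrices. The main theorem of \cite{BN1} is a direct bijection between these matrices and Callan sequences; see also Knuth's account of poly-Bernoulli bijections \cite{Knuth}. Our first main theorem strengthens it.

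\begin{theorem}\label{thm1}
There is an explicit bijection $\phi$ from the $\Gamma$-free $n\times k$ $0$-$1$ matrices to the $(n,k)$-Callan sequences with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\phi(M)=(R_1,C_1),\dots,(R_m,C_m)$, then $\bigcup R_t$ is the set of nonzero rows of $M$, and the top-$1$'s of $M$ are at the positions $(\max R_t,j)$ with $j\in C_t$.
\item If $M\ne M'$, then $L(\phi(M))$ and $L(\phi(M'))$ differ at some position where $M$ or $M'$ has a $1$.
\end{enumerate}
\end{theorem}

The bijection of \cite{BN1} also has property (i). Property (ii) is the new one. It says that $M$ can be recovered from the entries of $L(\phi(M))$ on \emph{any} set of positions known to contain the $1$'s of $M$. This lets us pass from rectangles to all shapes.

A \emph{shape} is an arbitrary set $D\subseteq[n]\times[k]$ of \emph{cells}. A \emph{subshape} is obtained by deleting rows and columns. A \emph{filling} assigns $0$ or $1$ to each cell, and we regard it as a matrix that vanishes outside $D$. We also view $D$ as a bipartite graph on the vertices $r_1,\dots,r_n,c_1,\dots,c_k$, the cell $(i,j)$ being the edge $r_ic_j$. Its $4$-cycles are called \emph{rectangles} and its $6$-cycles \emph{hexagons}. A $\Gamma$ contained in $D$ is \emph{closed} if its base lies in $D$, and $D$ is \emph{closed} if every $\Gamma$ in it is closed. A filling \emph{avoids} a $2\times2$ matrix if no rectangle of $D$ is filled with that matrix.

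On a general shape, each of the notions ``$\Gamma$-free'' and ``lonesum'' has two natural meanings. We count all four:
\begin{itemize}[noitemsep]
\item $\gamma(D)$ is the number of $\Gamma$-free fillings;
\item $\lambda(D)$ is the number of \emph{lonesum} fillings, those determined among the fillings of $D$ by their row and column sums;
\item $\xi(D)$ is the number of fillings avoiding
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$;
\item $\gamma^*(D)$ is the number of \emph{$\Gamma$-avoiding} fillings, those avoiding
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.
\end{itemize}

Sufficient conditions for these numbers to agree are known. In \cite{BN2}, B\'enyi and Nagy proved $\gamma=\xi$ bijectively for Ferrers shapes justified to the left and to the bottom, and showed that permuting the columns of such a shape does not change $\gamma$. All these shapes are closed. Building on work of Postnikov \cite{Postnikov}, Spiridonov \cite{Spiridonov} proved many equivalences between pairs of $2\times2$ patterns on shapes that can be erased recursively. Josuat-Verg\`es \cite{JV} gave bijections between the fillings counted by $\xi$ and Postnikov's Le-diagrams on what are, up to reflection, the closed shapes. Our second main theorem gives necessary and sufficient conditions.

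\begin{theorem}\label{thm2}
For every shape $D$,
\[
\gamma(D)\le\lambda(D)\le\xi(D)\le\gamma^*(D).
\]
Each inequality is given by an explicit injection that preserves the sets of nonzero rows and columns. The first of them is $M\mapsto L(\phi(M))|_D$. Moreover:
\begin{enumerate}[label=\rm(\alph*)]
\item $\gamma(D)=\lambda(D)$ if and only if $D$ is closed, and then all four numbers are equal;
\item $\lambda(D)=\xi(D)$ if and only if every cycle of length at least $6$ in $D$ has a chord;
\item $\xi(D)=\gamma^*(D)$ if and only if every hexagon of $D$ that has a chord contains a closed~$\Gamma$.
\end{enumerate}
\end{theorem}

Thus the equality of any two of the four numbers is decided, and there is a bijection whenever it holds. For example, $\lambda(D)=\gamma^*(D)$ if and only if every hexagon contains a closed $\Gamma$ and every longer cycle has a chord. The condition in (c) amounts to excluding fifteen $3\times3$ subshapes (Corollary~\ref{cor15}), and it is strictly weaker than being closed.

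We do not claim the equality of the counts on closed shapes as new, and (b) is a standard observation. The numerical content of (a) also follows from Whitney's broken circuit theorem, in the way that Hallam, Martin and Sagan \cite{HMS} treat increasing forests. General bijections between acyclic orientations and sets without broken circuits are given in \cite{BS,FPWY,GL}. What is new, to our knowledge, is that one map $\phi$ serves all shapes simultaneously, together with the last inequality and its equality case (c).

We prove Theorem~\ref{thm1} in Section~\ref{sec2}. Section~\ref{sec3} compares $\gamma^*$ with any pair of patterns that differ in the lower right entry, and Section~\ref{sec4} contains the proof of Theorem~\ref{thm2}. In Section~\ref{sec5} we use $\phi$ to extend the second main theorem of \cite{BN1}, on complete non-ambiguous forests.

\section{A bijection for $\mathbf\Gamma$-free 0-1 matrices}\label{sec2}

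We write a Callan sequence as a word in the \emph{row letters} $r_i$ and the \emph{column letters} $c_j$. List $C_1$ increasingly, then $R_1$ decreasingly, then $C_2$ increasingly, and so on. The nonempty \emph{Callan words} obtained in this way are the words without repeated letters that start with a column letter, end with a row letter, and in which adjacent column letters increase and adjacent row letters decrease. The matrix $L(\sigma)$ has a $1$ at $(i,j)$ if and only if $c_j$ and $r_i$ both occur and $c_j$ comes first.

A \emph{string} is a nonempty Callan word whose first letter $c_h$ is its smallest column letter. We call $h$ its \emph{head}. Every Callan word is, in exactly one way, a concatenation of strings with decreasing heads: cut before each column letter that is smaller than all earlier column letters. Hence Callan words correspond bijectively to sets of disjoint strings.

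\paragraph{The construction.}
Let $M$ be $\Gamma$-free. We process the rows $i=n,n-1,\dots,1$ and maintain a set of disjoint strings, initially empty. A column is \emph{fresh} if it occurs in no current string, and \emph{available} if it is fresh or is the head of a current string.

In step $i$, let $J$ be the set of columns in which row $i$ has a $1$. We shall see that they are all available. If $J$ is empty, do nothing. Otherwise let
\begin{itemize}[noitemsep]
\item $W_0$ be the string with head $\min J$, or the empty word if $\min J$ is fresh;
\item $C$ be the increasing word of the fresh columns in $J$;
\item $W_1,\dots,W_l$ be the other strings with heads in $J$, in decreasing order of heads.
\end{itemize}
Replace these strings by
\begin{equation}\label{merge}
W_0\;C\;r_i\;W_1\cdots W_l,
\end{equation}
which is a string with head $\min J$. After step $1$, concatenate the strings in decreasing order of heads. The result is $\phi(M)$. Insertions of a similar kind are used for permutation tableaux by Corteel and Nadeau \cite{CN}.

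For the matrix $M$ in \eqref{example}, the five steps create the strings
\[
c_3c_5r_5,\qquad c_2r_4,\qquad c_2r_4c_4r_3c_3c_5r_5,\qquad c_1r_2,\qquad c_2r_4c_4r_3c_3c_5r_5r_1 .
\]
So $\phi(M)=(\{4\},\{2\}),(\{3\},\{4\}),(\{1,5\},\{3,5\}),(\{2\},\{1\})$, and $L(\phi(M))$ is the matrix $L$ in \eqref{example}.

\begin{lemma}\label{bij}
The map $\phi$ is a well defined bijection, and it has property {\rm(i)}.
\end{lemma}

\begin{proof}
After step $i$, no column of $J$ is fresh, and $\min J$ is the only one that is still available. By induction, a column is fresh if and only if it has no $1$ in the processed rows. It is available if and only if each of its $1$'s in the processed rows is the rightmost $1$ of its row. Hence the $\Gamma$-free matrices are exactly those obtained by choosing, in each step, an arbitrary set $J$ of available columns.

Take any set of disjoint strings whose row letters are among $r_i,\dots,r_n$. We show that it arises in step $i$ from exactly one set of strings with row letters among $r_{i+1},\dots,r_n$ and exactly one $J$. If $r_i$ does not occur, then $J=\emptyset$. Otherwise write the string containing $r_i$ as $Ur_iV$. In \eqref{merge}, $C$ must be the maximal run of column letters at the end of $U$, and $W_0$ must be the rest of $U$, which is empty or a string. Since $r_i$ is the smallest row letter, $V$ is empty or starts with a column letter. So $V$ is a Callan word, and $W_1\cdots W_l$ must be its factorization into strings. Let $J$ consist of the columns of $C$ and the heads of the nonempty $W_a$. Its minimum is the first letter of $Ur_iV$, so step $i$ does produce $Ur_iV$. Induction on the steps shows that $\phi$ is bijective.

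The letter $r_i$ is used if and only if row $i$ is nonzero. The top-$1$'s of row $i$ are in the columns of $C$. If $C$ is nonempty, step $i$ creates the pair $(\{i\},C)$. If $C$ is empty and $J$ is not, it adds $i$ to the row set of the last pair of $W_0$, all of whose elements are larger than $i$. No other pair changes, and (i) follows.
\end{proof}

\paragraph{Heights.}
To prove (ii), we realize $L(\phi(M))$ by real numbers attached to the rows and columns. Regard the $1$'s of $M$ as edges. Step $i$ joins $r_i$ to some fresh columns and to the heads of some distinct strings. So the $1$'s in the processed rows form a forest, and the strings are the vertex sets of its components with at least one edge. Root each such component at its head. In step $i$, the vertex $r_i$ becomes a child of $c_{\min J}$, and the other columns of $J$ become children of $r_i$. Later steps do not alter these relations.

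Call a $1$ of $M$ \emph{positive} if it is a top-$1$ or the rightmost $1$ of its row, and \emph{negative} otherwise. In \eqref{merge}, the negative $1$'s of row $i$ are in the head columns of $W_1,\dots,W_l$.

Give the position $(i,j)$ the weight $w(i,j)=3^{-(i-1)k-j}$. The weights add up to less than $1/2$, and each of them is more than twice the total weight of all larger positions. Therefore:
\begin{itemize}
\item[($*$)] Consider a signed sum of the weights of distinct positions, the smallest of which is $f$. The sum has the sign of the term of $f$, and its absolute value exceeds $w(e)$ for every position $e>f$.
\end{itemize}

Define the \emph{height} $x=x_M$ of the vertices as follows. Put $x(r_i)=-k-1$ for a zero row, $x(c_j)=0$ for a zero column, and $x(c_h)=-h$ for the root of a component with an edge. For each $1$ of $M$, at $(i,j)$ say, require
\[
x(r_i)-x(c_j)=\begin{cases}\phantom{-}w(i,j)&\text{if it is positive,}\\-w(i,j)&\text{if it is negative.}\end{cases}
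\]
As the $1$'s form a forest, this determines $x$.

\begin{lemma}\label{gap}
Let $L=L(\phi(M))$. For every position $(i,j)$,
\[
x(r_i)-x(c_j)\ge w(i,j)\ \text{ if }L_{ij}=1,\qquad
x(c_j)-x(r_i)\ge w(i,j)\ \text{ if }L_{ij}=0,
\]
with equality if and only if $M_{ij}=1$. If $M_{ij}=0$ and $r_i$ and $c_j$ are joined by a path of $1$'s, then this path contains a position smaller than $(i,j)$.
\end{lemma}

\begin{proof}
Suppose first that $r_i$ and $c_j$ are in different components. Call the height of the root, or of the only vertex, the \emph{level} of a component. The two levels are distinct integers. Since the final strings are listed by decreasing heads, $L_{ij}=1$ exactly when $r_i$ has the higher level; this includes the cases of a zero row and a zero column. The number $x(r_i)-x(c_j)$ differs from the difference of the levels by a signed sum of distinct weights, hence by less than $1/2$. So the required inequality holds strictly.

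Now suppose that they are in the same component, and let $s\le i$ be the step in which they first belong to a common string. The string made in step $s$ consists of \emph{pieces}: the old strings, the letters of $C$, and the letter $r_s$. For a piece with first letter $v$, put $\delta=x(v)-x(r_s)$. The pieces to the left of $r_s$ have $\delta=-w(s,h)$ with $h$ increasing. Those to the right have $\delta=w(s,h)$ with $h$ decreasing. Thus $\delta$ increases strictly from left to right.

The letters $r_i$ and $c_j$ lie in different pieces, and $x(r_i)-x(c_j)$ is a signed sum of the weights on the path between them. One or two edges of this path are in row $s$, and together they contribute the difference of the two values of $\delta$. All other edges are in higher rows. So the smallest position $f$ of the path is in row $s$. By ($*$), the contribution of row $s$ and the whole sum have the same sign. Hence $x(r_i)>x(c_j)$ if and only if $c_j$ precedes $r_i$, that is, if and only if $L_{ij}=1$.

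If $s<i$, then $f<(i,j)$. If $s=i$, then $f=(i,h)$, where $c_h$ is the first letter of the piece containing $c_j$, and $h\le j$. So there are two cases. Either $f=(i,j)$, the path is a single edge, $M_{ij}=1$, and equality holds. Or $f<(i,j)$, in which case $M_{ij}=0$ and ($*$) makes the inequality strict.
\end{proof}

In particular, $L_{ij}=1$ at the positive $1$'s of $M$ and $L_{ij}=0$ at the negative ones.

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm1}.}}]
Only (ii) remains. Suppose that $L=L(\phi(M))$ and $L'=L(\phi(M'))$ agree wherever $M$ or $M'$ has a $1$. Write $x=x_M$ and $x'=x_{M'}$. We show that $x=x'$.

Every nonzero row or column of $M$ contains a positive $1$. There $L'=L=1$, so this row or column is nonzero in $L'$, and hence in $M'$ by (i). By symmetry, $M$ and $M'$ have the same zero rows and columns, and $x=x'$ on these.

Let row $i$ be nonzero, and follow the path in $M$ from the root $c_h$ to $r_i$. An edge from a column to its child is the rightmost $1$ of a row, so it is positive. An edge from a row $r_s$ to its child $c_j$ is negative. Indeed, it is not the rightmost $1$ of row $s$. If it were a top-$1$, then column $j$ would be fresh before step $s$ and unavailable after it, so $c_j$ would be a leaf, whereas the path continues. Therefore $x$ increases along each edge of the path by exactly the weight of that edge.

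Since $L'=L$ on these edges, Lemma~\ref{gap} applied to $M'$ shows that $x'$ increases along each of them by at least its weight. Also $x'(c_h)\ge-h=x(c_h)$. To see this, let $h'\le h$ be the head of the component of $c_h$ in $M'$. If $h'=h$ we have equality, and otherwise $x'(c_h)>-h'-1/2>-h$. It follows that $x'(r_i)\ge x(r_i)$. By symmetry, $x$ and $x'$ agree on all rows.

Finally, let column $j$ have its top-$1$ in $M$ at $(i,j)$. Then $L'_{ij}=L_{ij}=1$, so
\[
x'(c_j)\le x'(r_i)-w(i,j)=x(r_i)-w(i,j)=x(c_j).
\]
By symmetry again, $x=x'$. By Lemma~\ref{gap}, the $1$'s of $M$ are the positions with $|x(r_i)-x(c_j)|=w(i,j)$, and likewise for $M'$. Hence $M=M'$.
\end{proof}

Property (ii) is the non-clashing condition of Kuzmin and Warmuth \cite{KW} from the theory of sample compression. The use of rapidly decreasing weights is related to the lexicographic optimization in the active bijection of Gioan and Las Vergnas \cite{GL}.

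\section{The number of $\mathbf\Gamma$-avoiding fillings}\label{sec3}

In this section $P=\{p,q\}$ is any pair of $2\times2$ $0$-$1$ matrices whose lower right entries differ, and $\av_P(D)$ is the number of fillings of $D$ that avoid both.

\begin{theorem}\label{thm3}
For every shape $D$ we have $\av_P(D)\le\gamma^*(D)$. Equality holds if and only if it holds for every subshape of $D$ with at most three rows and at most three columns.
\end{theorem}

We convert a filling one cell at a time. The procedure is a local version of the down-shift of Alon and Frankl \cite{Alon,Frankl}, and it resembles the edge-by-edge algorithm of Blass and Sagan \cite{BS}.

Let $e_1>e_2>\dots>e_N$ be the cells of $D$. At \emph{stage} $t$, the cells $e_1,\dots,e_t$ are \emph{swept}. The \emph{base} of a rectangle is its lower right cell, which is its smallest. Write $p$ and $q$ on a rectangle, and in both of them replace by $1$ the entry of every swept cell other than the base. The two resulting patterns are the \emph{bad} ones for this rectangle at stage $t$. They differ at the base.

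Let $Y_t$ be the set of fillings with no bad rectangle at stage $t$. Then $Y_0$ consists of the fillings avoiding $P$, and $Y_N$ consists of the $\Gamma$-avoiding fillings.

Fix $t\ge1$ and put $e=e_t$. For a filling $B$ of $D\setminus\{e\}$, let $B^0$ and $B^1$ be its extensions by $0$ and by $1$. A rectangle with base $e$ has its other three cells swept, so it is bad exactly when these are all $1$. Hence, for a rectangle that misses $e$ or has base $e$, being bad depends neither on the entry at $e$ nor on whether the stage is $t-1$ or $t$. Call $B$ \emph{admissible} if no such rectangle is bad.

Any other rectangle contains $e$ but not as its base. It \emph{forbids} the value $v$ if it is bad in $B^v$ at stage $t-1$. A \emph{conflict at $e$} is an admissible $B$ for which both values are forbidden.

\begin{lemma}\label{sweep}
Given a filling in $Y_{t-1}$, change its entry at $e$ to $0$ if the value $0$ is forbidden, and otherwise leave it as it is. This is an injection $Y_{t-1}\to Y_t$, and the fillings that it misses are exactly the $B^0$ with $B$ a conflict at $e$. Consequently $\gamma^*(D)-\av_P(D)$ is the total number of conflicts at all cells.
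\end{lemma}

\begin{proof}
If $B$ is not admissible, neither extension lies in $Y_{t-1}$ or in $Y_t$. Let $B$ be admissible, and consider a rectangle that contains $e$ but not as its base. Its two bad patterns differ at the base, so it forbids at most one value. At stage $t$ it is never bad in $B^0$, and it is bad in $B^1$ exactly when it forbids some value. This gives the following table, from which the lemma follows.
\[
\begin{array}{c|c|c}
\text{forbidden values}&\text{extensions in }Y_{t-1}&\text{extensions in }Y_t\\\hline
\text{none}&B^0,\ B^1&B^0,\ B^1\\
\text{only }1&B^0&B^0\\
\text{only }0&B^1&B^0\\
\text{both}&\text{none}&B^0
\end{array}\qedhere
\]
\end{proof}

We call the composition $Y_0\to Y_N$ of these injections the \emph{sweep}. It inspects each rectangle at most four times.

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm3}.}}]
The inequality follows from Lemma~\ref{sweep}. If it is strict, there is a conflict $B$ at some cell $e$. Take two rectangles that forbid different values. They share $e$, so they span a subshape $D'$ with at most three rows and three columns. The restriction of $B$ is a conflict for $D'$, and thus $\av_P(D')<\gamma^*(D')$.

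Conversely, suppose that $D$ has no conflict. Let $D'$ be any subshape, and let $\rho$ denote restriction to $D'$. We claim that $|\rho(Y_t)|\le|\rho(Y_{t-1})|$. If $e_t\notin D'$, the two sets coincide, because the injection is onto and changes only the entry at $e_t$. If $e_t\in D'$, fix a filling $A$ of $D'\setminus\{e_t\}$ and use the first three lines of the table. If $A^1\in\rho(Y_t)$, then both extensions of $A$ lie in $\rho(Y_{t-1})$. If $A^0\in\rho(Y_t)$, then at least one does. This proves the claim.

Every $\Gamma$-avoiding filling of $D'$, extended by $0$'s, lies in $Y_N$. Therefore
\[
\gamma^*(D')\le|\rho(Y_N)|\le|\rho(Y_0)|\le\av_P(D')\le\gamma^*(D').\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

We identify a filling of $D$ with an orientation: the cell $(i,j)$ is the arc $c_j\to r_i$ if it holds $1$, and the arc $r_i\to c_j$ if it holds $0$. The two matrices in the definition of $\xi$ are then the two cyclic orientations of a rectangle. The next lemma is well known.

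\begin{lemma}\label{lonesum}
For a filling of $D$, the following are equivalent: it is lonesum; it is an acyclic orientation; it is the restriction of $L(\sigma)$ for some Callan sequence $\sigma$.
\end{lemma}

\begin{proof}
The row and column sums carry the same information as the outdegrees. Reversing a directed cycle preserves them. If two distinct orientations have the same outdegrees, then the arcs of the first that are reversed in the second form a digraph with equal in- and outdegrees, which contains a directed cycle. This gives the first equivalence.

An orientation is acyclic if and only if it is induced by a linear order of all the letters. Deleting the initial row letters and the final column letters of such an order, and sorting the runs, gives a Callan word with the same orientation. This operation can be reversed by putting the unused row letters first and the unused column letters last.
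\end{proof}

We also need the theorem of Whitney \cite{Whitney} and Stanley \cite{Stanley}. In a graph with linearly ordered edges, a \emph{broken circuit} is a cycle with its smallest edge removed. The theorem states that the number of acyclic orientations equals the number of edge sets containing no broken circuit.

\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{thm2}.}}]
\emph{The injections.}
By Lemma~\ref{lonesum}, the map $M\mapsto L(\phi(M))|_D$ takes $\Gamma$-free fillings to lonesum fillings. By Theorem~\ref{thm1}(ii) it is injective. A zero row or column of $M$ is zero in $L(\phi(M))$. A nonzero one contains a positive $1$, which lies in $D$ and is also a $1$ of $L(\phi(M))$. So zero rows and columns are preserved.

The second injection is the inclusion. The third is the sweep for
$P=\left\{\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right),\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\right\}$,
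and we keep this $P$ for the rest of the proof. The sweep creates no $1$'s. It removes a $1$ at $e$ only when some rectangle forbids $0$, and then both neighbours of $e$ in that rectangle hold $1$. So it too preserves zero rows and columns.

\medskip
\emph{Part} (a).
If $D$ is closed, then $\gamma(D)=\gamma^*(D)$ by definition, and all four numbers are equal.

For any $D$, the last assertion of Lemma~\ref{gap} shows that the $1$'s of a $\Gamma$-free filling contain no broken circuit. Every broken circuit has at least three cells, and those with exactly three are the closed $\Gamma$'s. So a $\Gamma$ in $D$ that is not closed is one more set containing no broken circuit. If there is such a $\Gamma$, the Whitney--Stanley theorem and Lemma~\ref{lonesum} give $\gamma(D)<\lambda(D)$.

\medskip
\emph{Part} (b).
A shortest directed cycle has no chord. So if all cycles of length at least $6$ have chords, an orientation without directed rectangles is acyclic. Conversely, let $Z$ be a chordless cycle of length at least $6$. Orient it cyclically, list the other vertices after those of $Z$, and direct every other edge from its earlier to its later end. Then $Z$ is the only directed cycle, and $\lambda(D)<\xi(D)$.

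\medskip
\emph{Part} (c).
By Lemma~\ref{sweep}, we must decide when there is a conflict. Fix $e=e_t=(i,j)$. The cells larger than $e$ are swept, and we call the smaller ones unswept. To a filling $B$ of $D\setminus\{e\}$ we attach a digraph as follows. An unswept cell carries its usual arc. A swept cell carries arcs in both directions if it holds $1$, and no arc if it holds $0$. The definition of the bad patterns now gives two rules.
\begin{enumerate}[label=(\arabic*)]
\item $B$ is admissible if and only if the digraph has no directed $4$-cycle and no closed $\Gamma$ consists of three swept cells holding $1$ and has base at least $e$.
\item A rectangle that contains $e$, but not as its base, forbids $1$ if and only if its other three cells carry a directed path from $r_i$ to $c_j$. It forbids $0$ if and only if they carry a directed path from $c_j$ to $r_i$.
\end{enumerate}
For (1), note that a rectangle missing $e$ with unswept base is bad exactly when it carries a directed $4$-cycle. A rectangle with base at least $e$ is bad exactly when its other three cells hold $1$, and this is certainly the case if it carries a directed $4$-cycle.

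Suppose that every hexagon with a chord contains a closed $\Gamma$, and that $B$ is a conflict at $e$. By (2), there are distinct rectangles $Q_1,Q_2$ through $e$, neither with base $e$, that carry paths
\[
r_i\to c_a\to r_b\to c_j\qquad\text{and}\qquad c_j\to r_{b'}\to c_{a'}\to r_i .
\]
If $a=a'$, then $b\ne b'$ and $c_a\to r_b\to c_j\to r_{b'}\to c_a$ is a directed $4$-cycle. If $b=b'$, then so is $r_i\to c_a\to r_b\to c_{a'}\to r_i$. Both contradict (1). Hence the two paths form a directed hexagon $H$ with chord $e$.

By assumption, $H$ contains a closed $\Gamma$. Its base $f$ is a chord of $H$. We have $f\ne e$, because $Q_1$ and $Q_2$ are the two rectangles that $e$ forms with $H$, and $e$ is the base of neither. If $f<e$, then $f$ carries an arc, and this arc forms a directed $4$-cycle with one half of $H$. If $f>e$, then the three cells of the $\Gamma$ are swept, and they hold $1$ because they carry arcs. Both cases contradict (1). So there is no conflict, and $\xi(D)=\gamma^*(D)$.

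Conversely, let $H$ be a hexagon that has a chord but contains no closed $\Gamma$. Let $e$ be its smallest chord, and fix a cyclic direction of $H$. Define a filling $B$ of $D\setminus\{e\}$ as follows.
\begin{itemize}[noitemsep]
\item A swept cell holds $1$ if it belongs to $H$, and $0$ otherwise.
\item The unswept cells of $H$ are oriented in the chosen direction.
\item Every other unswept cell has an end outside $H$, by the choice of $e$. List the vertices outside $H$ after those of $H$, and direct each such cell from its earlier to its later end.
\end{itemize}
A directed cycle of the digraph cannot leave the vertex set of $H$, and the chords of $H$ carry no arcs. So there is no directed $4$-cycle. The swept cells holding $1$ lie in $H$, so they contain no closed $\Gamma$. By (1), $B$ is admissible.

The cell $e$ is the base of neither rectangle that it forms with $H$, since $H$ contains no closed $\Gamma$. The two halves of $H$ carry paths between the ends of $e$ in opposite directions. By (2), both values are forbidden. Thus $B$ is a conflict, and $\xi(D)<\gamma^*(D)$.
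\end{proof}

A hexagon occupies six positions of a $3\times3$ square, and the other three positions are its possible chords. Here are the six hexagons. Their cells are marked $\bu$, the bases of their $\Gamma$'s are marked $\times$, and the remaining positions are marked $\circ$.
\[
\begin{matrix}\circ&\bu&\bu\\\bu&\circ&\bu\\\bu&\bu&\times\end{matrix}\qquad
\begin{matrix}\bu&\circ&\bu\\\circ&\bu&\bu\\\bu&\bu&\times\end{matrix}\qquad
\begin{matrix}\circ&\bu&\bu\\\bu&\bu&\times\\\bu&\times&\bu\end{matrix}\qquad
\begin{matrix}\bu&\bu&\circ\\\circ&\bu&\bu\\\bu&\times&\bu\end{matrix}\qquad
\begin{matrix}\bu&\circ&\bu\\\bu&\bu&\times\\\circ&\bu&\bu\end{matrix}\qquad
\begin{matrix}\bu&\bu&\circ\\\bu&\times&\bu\\\circ&\bu&\bu\end{matrix}
\]
Part (c) can therefore be stated as follows.

\begin{corollary}\label{cor15}
We have $\xi(D)=\gamma^*(D)$ if and only if no $3\times3$ subshape of $D$ is obtained from one of these diagrams by taking every $\bu$, at least one $\circ$, and no $\times$. There are fifteen such subshapes: eleven with seven cells and four with eight.
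\end{corollary}

For example, the $3\times3$ square without the cells $(3,3)$ and $(2,1)$ is not closed, yet it has $\lambda=\xi=\gamma^*=98$, while $\gamma=92$. The square without the cell $(1,1)$ is one of the fifteen obstructions. It has $\gamma=115$, $\lambda=\xi=152$ and $\gamma^*=156$.

\section{Non-ambiguous forests and common rises}\label{sec5}

For a permutation $\eta$ of $[n]$, let $P_\eta=\{(i,\eta_i):i\in[n]\}$. A pair of permutations of $[n]$, read term by term, is the same thing as an ordering of $P_\eta$ for some $\eta$. A \emph{common rise} is a pair of consecutive terms that increase in both coordinates.

A $1$ is \emph{leading} if it is the leftmost $1$ of its row. The complete non-ambiguous forests of Aval et al.\ \cite{ABBS} with leaf set $P_\eta$ are the $\Gamma$-free $n\times n$ matrices whose set of top-$1$'s is $P_\eta$ and whose top-$1$'s are all leading \cite{BN1}. The second main theorem of \cite{BN1} matches them with the orderings of $P_\eta$ that have no common rise. Its proof follows the first bijection of that paper by a further transformation of labeled forests. Our map $\phi$ needs no second step, and it handles any number of common rises.

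\begin{theorem}\label{thm4}
The map $\phi$ restricts to a bijection from the $\Gamma$-free $n\times n$ matrices whose set of top-$1$'s is $P_\eta$ to the orderings of $P_\eta$. The number of common rises of $\phi(M)$ equals the number of top-$1$'s of $M$ that are not leading.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm1}(i), these matrices correspond to the Callan sequences formed by the $n$ pairs $(\{i\},\{\eta_i\})$, that is, to the orderings of $P_\eta$. For such a matrix, step $i$ forms
\[
W_0\,(i,\eta_i)\,W_1\cdots W_l .
\]
Terms that become adjacent stay adjacent, so it is enough to examine each adjacency when it is created.

From the last term of $W_0$ to $(i,\eta_i)$, the first coordinate falls. From $W_a$ to $W_{a+1}$, where $a\ge1$, the second coordinate falls, because the head of $W_{a+1}$ is smaller than every column of $W_a$. The same holds between the strings of the final concatenation.

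From $(i,\eta_i)$ to the first term of $W_1$, the first coordinate rises. So step $i$ creates a common rise exactly when $l\ge1$ and the head of $W_1$ exceeds $\eta_i$. Every column of $J$ larger than $\eta_i$ is the head of one of $W_1,\dots,W_l$, and $W_1$ has the largest of these heads. Hence step $i$ creates one common rise if row $i$ has a $1$ to the left of $(i,\eta_i)$, and none otherwise.
\end{proof}

\end{document}
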